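\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}
\title{\textbf{Quantization of phase space volume without periodic boundary conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The area of a torus phase space is an integer multiple of the Planck constant. We show that periodicity is not needed for this. On any connected open set of $\R^{2n}$, if the prequantum position and momentum operators have self-adjoint extensions obeying the Weyl relations, then the Schr\"odinger representation occurs exactly $\mathrm{volume}/h^n$ times. A convex region of finite volume with such extensions must tile phase space. In the plane the convex solutions are precisely the parallelograms and centrally symmetric hexagons of integer area. In higher dimensions there are further arithmetic obstructions, which we obtain for products of rectangles. From dimension six on there are boxes that can be quantized although they are not the unit cell of any prequantizable flat torus.
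\end{abstract}

\section{Introduction}\label{intro}

In this paper we quantize a region $\Omega$ of $\R^{2n}$, meaning a nonempty connected open set, and prescribe nothing at its boundary. Our starting point is the work of Sharatchandra \cite{sh}. He treats a rectangle with opposite edges identified, using two mutually commuting sets of Heisenberg operators, called physical and shadow operators. He finds that the area must be $Nh$ for an integer $N$, and that there are $N$ states.

We keep the physical operators, defined at first on test functions in $\Omega$. We ask only that they have self-adjoint extensions obeying the Weyl relations. Such a choice is called a quantization of $\Omega$. It has rank $r$ if the wave functions have $r$ components, and it is scalar if $r=1$. In units with $h=1$ our results are the following.

\begin{enumerate}
\item Every quantization of rank $r$ of every region consists of exactly $r|\Omega|$ copies of the Schr\"odinger representation, where $|\Omega|$ is the volume. In particular a scalar quantization forces a finite volume to be an integer (Theorem 1).
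\item A convex region of finite volume has a quantization of some rank, possibly infinite, exactly when it tiles $\R^{2n}$ by translations. For $n=1$ we find all the ranks (Theorem 2).
\item A product of rectangles has a quantization of finite rank exactly when all their areas are rational. For $n\le2$, a scalar quantization of such a product exists exactly when periodic boundary conditions can provide one. This fails for every $n\ge3$ (Theorem 3).
\end{enumerate}

The established derivations of area quantization assume a closed manifold and a line bundle on it \cite{d,wy,w}. On flat tori the resulting representations and degeneracies are well understood in all dimensions \cite{z,ta,fi}, as are the boundary phases that label periodic self-adjoint extensions \cite{aw}. Our first result contains the flat torus count as a special case. The gap between the Heisenberg and Weyl forms of the commutation relations is studied in \cite{sc}, and Arai \cite{ar} relates strong commutativity to the quantization of singular fluxes in the plane.

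The closest mathematical problem is Segal's question of when the operators $-i\partial_j$ on a region have \emph{commuting} self-adjoint extensions. Fuglede \cite{fu} and Pedersen \cite{pe} showed that this happens exactly for spectral sets; see also \cite{cd}. Lev and Matolcsi \cite{lm} proved that convex spectral bodies are the convex tiles, so that in the convex case a periodic solution exists whenever any solution does. We borrow the idea of local translations from the former works and the notion of weak tiling from the latter. With the Weyl relations there is no joint spectrum, so the weak tiling has to be constructed differently. The volume formula and the arithmetic obstructions have no counterpart in the commuting problem, and we have not found them in the literature.

\section{Quantum mechanics on a region of phase space}\label{region}

Put $h=1$, $d=2n$ and $z=(q,p)$. The symplectic form is $\sigma(z,z')=p\cdot q'-q\cdot p'$. Inner products are linear in the first entry. The physical operators are
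\begin{equation}\label{QP}
Q_j=\frac{q_j}{2}+\frac{i}{2\pi}\frac{\partial}{\partial p_j},\qquad
P_j=\frac{p_j}{2}-\frac{i}{2\pi}\frac{\partial}{\partial q_j}.
\end{equation}
The gauge transformation $e^{\pi i q\cdot p}$ turns them into those of \cite{sh}. On functions on all of $\R^d$, the physical and shadow operators generate respectively
\begin{equation}\label{TS}
(T_vF)(z)=e^{\pi i\sigma(v,z)}F(z-v),\qquad (S_vF)(z)=e^{-\pi i\sigma(v,z)}F(z-v).
\end{equation}
Here $T_v=\exp 2\pi i(v_p\cdot Q-v_q\cdot P)$, and
\begin{equation}\label{laws}
\begin{gathered}
T_vT_w=e^{\pi i\sigma(v,w)}T_{v+w},\qquad S_vS_w=e^{-\pi i\sigma(v,w)}S_{v+w},\\
T_vS_w=S_wT_v .
\end{gathered}
\end{equation}

Let $\HH=L^2(\Omega;\C^r)$. We allow $r=\infty$, in which case $\C^r$ means $\ell^2$. A test function is a finite sum of smooth compactly supported functions times constant vectors. A {\bf quantization of rank $r$} is a strongly continuous family of unitary operators $U_v$ on $\HH$, $v\in\R^d$, such that
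\begin{equation}\label{weyl}
U_vU_w=e^{\pi i\sigma(v,w)}U_{v+w},
\end{equation}
and whose generators along the coordinate axes agree with those of $T$ on test functions in $\Omega$. This says precisely that the operators (\ref{QP}) have been given self-adjoint extensions obeying the Weyl relations. Since $S_w$ commutes with $T_v$, we are free to translate $\Omega$.

The familiar examples come from tori. Let $\Omega$ be a cell of a lattice $\Lambda$, that is, its translates by $\Lambda$ are disjoint and cover $\R^d$ up to a null set. Take a basis $\lambda_j$ of $\Lambda$ and unitary operators $A_j$ on $\C^r$ with
\begin{equation}\label{A}
A_jA_k=e^{2\pi i\sigma(\lambda_j,\lambda_k)}A_kA_j .
\end{equation}
The operators $A_jS_{\lambda_j}$ commute, so each $f\in\HH$ extends uniquely to a function on $\R^d$ fixed by all of them. Such functions have periodic modulus, and $T_v$ preserves them. This defines a quantization. We shall use three solutions of (\ref{A}).
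\begin{itemize}
\item[(i)] If $\Lambda$ is \emph{integral}, meaning $\sigma(\Lambda,\Lambda)\subset\Z$, take $r=1$ and $A_j=1$. This is the prequantization of the torus $\R^d/\Lambda$.
\item[(ii)] If $n=1$ and $r|\Omega|\in\Z$, put $\zeta=e^{2\pi i\sigma(\lambda_1,\lambda_2)}$, so that $\zeta^r=1$. Take $A_1=\mathrm{diag}(1,\zeta,\dots,\zeta^{r-1})$ and let $A_2$ be the cyclic shift. These are the twisted boundary conditions of 't Hooft \cite{th}.
\item[(iii)] For any $\Lambda$, take $r=\infty$ and let $A_j$ be $T_{\lambda_j}$ acting on $\ell^2(\Lambda)$.
\end{itemize}

There are many other quantizations, even for the rectangle $(0,b)\times(0,a)$ with $ab=N$. In the gauge of \cite{sh}, write $\psi=\sum_m e^{-2\pi i mp/a}\psi_m(q)$. On the $m$th term $Q$ is multiplication by $x=q+m/a$, which ranges from $m/a$ to $(m+N)/a$, and $P=-(i/2\pi)\partial_x$. For arbitrary real $\gamma_m$, the conditions
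\[
\psi_m(b)=e^{i\gamma_m}\psi_{m+N}(0)
\]
join these intervals into $N$ real lines and so define a quantization. For $\gamma_m=0$ we recover the transition function $e^{2\pi i bp}$ of \cite{sh}. In general the boundary condition is nonlocal, and there is no line bundle to which Dirac's argument could be applied.

We now take an arbitrary quantization and show that it continues every wave function to all of $\R^d$. Let $\varphi$ be a test function in $\Omega$ and $e_j$ a coordinate vector. As long as the support of $T_{te_j}\varphi$ stays in $\Omega$, the $t$-derivative of $U_{(s-t)e_j}T_{te_j}\varphi$ vanishes. Since $U$ and $T$ have the same multiplication law, we get $U_v\varphi=T_v\varphi$ whenever $\sum_j|v_j|$ is less than the distance from $\supp\varphi$ to the complement of $\Omega$.

Next join two points $x,y\in\Omega$ by a path in $\Omega$, and let $\varphi$ be supported in a sufficiently small ball about $x$. Moving along the path in small steps, and using the multiplication law again, gives $U_{y-x}\varphi=T_{y-x}\varphi$. By a partition of unity, $U_v\varphi=T_v\varphi$ for every test function in $\Omega\cap(\Omega-v)$. Taking adjoints, for all $f\in\HH$ and all $v$,
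\begin{equation}\label{local}
U_vf=T_vf\quad\text{a.e. on }\Omega\cap(\Omega+v).
\end{equation}

Define $Ef=T_{-v}U_vf$ on $\Omega-v$. The definitions for $v$ and $w$ agree on the overlap. Indeed, (\ref{local}) applied to $U_vf$ shows that on $\Omega\cap(\Omega+w-v)$ we have
\[
T_wT_{-v}U_vf=U_wU_{-v}U_vf=U_wf .
\]
So $Ef$ is the unique locally square integrable function with $(T_vEf)|_\Omega=U_vf$ for all $v$. Uniqueness and unitarity give
\begin{equation}\label{E}
Ef|_\Omega=f,\qquad EU_v=T_vE,\qquad \int_{\Omega+t}|Ef|^2=\|f\|^2\quad(t\in\R^d).
\end{equation}
A compact set is covered by finitely many translates of $\Omega$, so $E$ is continuous from $\HH$ to $L^2_{\rm loc}$. For a test function $\varphi$ on $\R^d$ we can therefore define $E^*\varphi\in\HH$ by $\langle f,E^*\varphi\rangle=\int\langle Ef,\varphi\rangle$. From (\ref{E}),
\begin{equation}\label{Estar}
E^*T_v=U_vE^*,\qquad E^*\varphi=\varphi\quad\text{if }\supp\varphi\subset\Omega .
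\end{equation}

\section{One state per Planck volume in every region}\label{count}

We use two standard facts \cite[Chapter 1]{fo}. By the Stone--von Neumann theorem,
\begin{equation}\label{svn}
\HH\cong L^2(\R^n)\otimes\C^N,\qquad U_v\cong W_v\otimes1,
\end{equation}
where $W$ is the Schr\"odinger representation and $N\in\{1,2,\dots,\infty\}$. Also, with $h=1$, the Hilbert--Schmidt norm of $\int\alpha(v)W_v\,dv$ is $\|\alpha\|_2$. Hence for $\alpha\ne0$ the operator $U(\alpha)=\int\alpha(v)U_v\,dv$ satisfies
\begin{equation}\label{hs}
\|U(\alpha)\|_{\rm HS}^2=N\|\alpha\|_2^2 .
\end{equation}

We compute the same norm in a second way, using the shadow translations. Let $\varphi\neq0$ be a scalar test function on $\R^d$, put $\alpha(v)=\overline{\varphi(-v)}$, and let $\xi_b$ be the standard basis of $\C^r$. For almost every $z\in\Omega$, the $b$th component of $U(\alpha)f$ at $z$ is
\begin{align}\nonumber
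\int\overline{\varphi(-v)}\,e^{\pi i\sigma(v,z)}(Ef)_b(z-v)\,dv
&=\int(Ef)_b(x)\,\overline{(S_z\varphi)(x)}\,dx\\ \label{kernel}
&=\langle f,E^*(S_z\varphi\,\xi_b)\rangle .
\end{align}
A shadow translation differs from a physical one by a plane wave:
\begin{equation}\label{M}
S_z\varphi=T_zM_z\varphi,\qquad (M_z\varphi)(x)=e^{-2\pi i\sigma(z,x)}\varphi(x).
\end{equation}
By (\ref{Estar}), the vectors $E^*(S_z\varphi\,\xi_b)$ and $E^*(M_z\varphi\,\xi_b)$ differ by the unitary $U_z$, so they have the same norm. Now take the squared modulus of (\ref{kernel}), sum over $b$ and over an orthonormal basis of vectors $f$, and integrate over $\Omega$. Comparison with (\ref{hs}) gives
\begin{equation}\label{key}
\sum_{b=1}^r\int_\Omega\|E^*(M_z\varphi\,\xi_b)\|^2\,dz=N\|\varphi\|_2^2 .
\end{equation}
All terms are nonnegative, so this also holds when the two sides are infinite.

Choose $\varphi$ supported in $\Omega$. Then $M_z\varphi$ is supported in $\Omega$ for every $z$, and $E^*$ acts on it as the identity. The left side of (\ref{key}) becomes $r|\Omega|\,\|\varphi\|_2^2$. We have proved the following.

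\medskip\noindent{\bf Theorem 1.} {\it In every quantization of rank $r$ of a region $\Omega\subset\R^{2n}$, the Schr\"odinger representation has multiplicity $N=r|\Omega|$. If $r$ and $|\Omega|$ are finite, then $r|\Omega|$ is an integer.}\medskip

In ordinary units $N=r|\Omega|/h^n$. No regularity of the boundary was used, and $\Omega$ may be unbounded. When $N$ is finite, (\ref{svn}) shows that the operators commuting with all $U_v$ form the algebra of $N\times N$ matrices. This algebra takes the place of the shadow operators, and Hermite functions tensored with a basis of $\C^N$ give a basis of $\HH$. For $n=1$, every level of $Q^2+P^2$ has degeneracy exactly $N$, whichever quantization is chosen. On the torus, the lowest level is the usual $N$-dimensional space of theta functions.

The identity (\ref{key}) says more when $\varphi$ is not supported in $\Omega$. Let $r=1$ and let $\Omega$ be bounded. Let $K(x,y)$ be the distribution kernel of $EE^*$, and put
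\begin{equation}\label{D}
D(u)=\int_\Omega e^{2\pi i\sigma(z,u)}\,dz,\qquad \Sigma=\{u:D(u)=0\}.
\end{equation}
Polarizing (\ref{key}) and carrying out the $z$ integral gives
\[
D(x-y)K(x,y)=N\delta(x-y).
\]
Thus $K$ is supported where $x-y\in\Sigma\cup\{0\}$. A test function $g$ in $\Omega$ has $Eg=EE^*g$, and so
\begin{equation}\label{supp}
\supp Eg\subset\supp g+(\Sigma\cup\{0\}).
\end{equation}

\section{Quantum mechanics on a convex phase space}\label{convex}

Let $\Omega$ be any bounded region with a quantization, translated so that $0\in\Omega$. We shall continue a wave function that is sharply concentrated at the origin, and see where its probability goes.

Fix a unit vector $\xi\in\C^r$ and a nonzero even smooth function $\varphi\ge0$ supported in the unit ball. Put $\varphi_\eps(x)=\varphi(x/\eps)$ and $f_\eps=\varphi_\eps\xi$. For small $\eps$ we have $U(\varphi_\eps)f_\eps=\int\varphi_\eps(v)T_vf_\eps\,dv$. This is a test function supported in $|z|\le2\eps$, and the phases in the integral are $1+O(\eps^2)$. Its norm $\kappa_\eps$ therefore satisfies
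\begin{equation}\label{kappa}
\kappa_\eps\sim\|\varphi_\eps*\varphi_\eps\|_2=\eps^{3d/2}\|\varphi*\varphi\|_2 .
\end{equation}
Set $g_\eps=\kappa_\eps^{-1}U(\varphi_\eps)f_\eps$ and $\nu_\eps=|Eg_\eps|^2\,dz$.

By (\ref{E}), $\nu_\eps$ gives mass one to every translate of $\Omega$. Along a sequence $\eps\to0$ these measures converge vaguely to a positive measure $\nu$, whose mass on unit balls is uniformly bounded. The identity $\nu_\eps*\one_{-\Omega}=1$ passes to the limit in the sense of distributions, because $\Omega$ is bounded. On $\Omega$ itself $Eg_\eps=g_\eps$. Hence
\begin{equation}\label{wt}
\nu*\one_{-\Omega}=1\ \text{a.e.},\qquad \nu=\delta_0\ \text{on }\Omega .
\end{equation}

In the scalar case $\nu$ has two more properties, which we need in Section~\ref{box}:
\begin{equation}\label{pd}
\supp\nu\subset\Sigma\cup\{0\},\qquad \nu\ \text{is positive definite}.
\end{equation}
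The first follows from (\ref{supp}). For the second, put $c_\eps(z)=\langle U_{-z}f_\eps,f_\eps\rangle$. The function $|c_\eps|^2$ is positive definite, being a diagonal matrix element of $U_{-z}\otimes\overline{U_{-z}}$, which is an ordinary unitary representation of $\R^d$. With $F=Ef_\eps$ we have
\begin{align*}
c_\eps(z)&=\int\varphi_\eps(v)e^{-\pi i\sigma(v,z)}F(z-v)\,dv,\\
\kappa_\eps Eg_\eps(z)&=\int\varphi_\eps(v)e^{\pi i\sigma(v,z)}F(z-v)\,dv .
\end{align*}
For $z$ in a fixed compact set the two phases differ by $O(\eps)$. By Young's inequality and (\ref{E}), the difference of the two functions has $L^2$ norm $O(\eps\|\varphi_\eps\|_1\|\varphi_\eps\|_2)=O(\eps\kappa_\eps)$ on that set. So $\nu$ is also the vague limit of the positive definite functions $|c_\eps|^2/\kappa_\eps^2$. This proves (\ref{pd}).

Now let $\Omega$ be convex and of finite volume, hence bounded. By (\ref{wt}), the positive measure $\nu-\delta_0$ convolved with $\one_{-\Omega}$ is the indicator of the complement of $-\Omega$. We can then apply two geometric theorems.
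\begin{itemize}
\item If $A$ is a convex body and $\one_A*\mu=\one_{\R^d\setminus A}$ a.e. for a positive locally finite measure $\mu$, then $A$ is a polytope that tiles by translations. This is \cite[Theorem 1.4]{klm}, which builds on \cite{lm}.
\item A convex body that tiles by translations is a cell of a lattice (Venkov and McMullen, see \cite{mc}). In the plane these bodies are the parallelograms and the centrally symmetric hexagons.
\end{itemize}
Thus $\Omega$ is a lattice cell. Conversely, constructions (ii) and (iii) of Section~\ref{region} quantize lattice cells. Together with Theorem 1 this gives our second result.

\medskip\noindent{\bf Theorem 2.} {\it A convex region of finite volume in $\R^{2n}$ has a quantization of some rank $r\le\infty$ if and only if it tiles by translations. For $n=1$ it has a quantization of a given finite rank $r$ if and only if it is a parallelogram or a centrally symmetric hexagon and $r|\Omega|\in\Z$.}\medskip

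So a disc or a triangle cannot be quantized, whatever its area. In the plane, the only convex regions with a scalar quantization are cells of the tori of integer area.

\section{Quantum mechanics on a product of rectangles}\label{box}

A \emph{box} is a product of $n$ rectangles, the $i$th lying in the $(q_i,p_i)$ plane with sides parallel to the axes and with area $\theta_i$. We first construct quantizations of boxes, then find obstructions, and finally compare with tori.

Ranks add under direct sums. There is also a product rule:

\medskip\noindent{\it If $\Omega_1$ has a quantization of rank $r$ with $N=r|\Omega_1|$ finite, and $\Omega_2$ has one of rank $N$, then $\Omega_1\times\Omega_2$ has one of rank $r$.}\medskip

To see this, use Theorem 1 to write
\[
L^2(\Omega_1;\C^r)\otimes L^2(\Omega_2)\cong L^2(\R^{n_1})\otimes\C^N\otimes L^2(\Omega_2)=L^2(\R^{n_1})\otimes L^2(\Omega_2;\C^N),
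\]
and put $U_{(v,w)}=W_v\otimes U^{(2)}_w$. This obeys (\ref{weyl}), and $U_{(v,0)}=U^{(1)}_v\otimes1$. On test functions in $\Omega_2$ the generators of $U^{(2)}$ act as the identity on $\C^N$. So all generators agree with (\ref{QP}) on products of test functions. Sums of such products are dense in the test function topology and the generators are closed, which proves the rule. In words, the multiplicity space of the first factor serves as an internal index for the second.

Combining this rule with construction (ii), a box has a quantization of rank $r$ whenever, in some ordering of the rectangles,
\begin{equation}\label{chain}
r\theta_1,\quad r\theta_1\theta_2,\quad\dots,\quad r\theta_1\cdots\theta_n\quad\text{are all integers.}
\end{equation}
Suppose all $\theta_i$ are rational, and let $c$ be the denominator of $|\Omega|=\prod\theta_i$. For each ordering, the least $r$ satisfying (\ref{chain}) is a multiple of $c$. Given a prime $\ell$, order the $\theta_i$ by decreasing $\ell$-adic valuation. The valuations of the partial products then form a concave sequence starting at $0$, so their minimum is attained at the empty product or the full product. For this ordering the least $r$ contains the same power of $\ell$ as $c$ does. Hence the least values of $r$ for the various orderings have greatest common divisor $c$. By direct sums, every sufficiently large multiple of $c$ is a rank.

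We turn to obstructions, and suppose that the box has a scalar quantization. Centre it and rescale the coordinates so that it becomes the cube $C=I^d$, where $I=(-\frac12,\frac12)$. Then
\begin{equation}\label{form}
\sigma(z,z')=\sum_i\theta_i(p_iq_i'-q_ip_i').
\end{equation}
Write $x_1,\dots,x_d$ for the new coordinates, and $t_j$ for the area of the rectangle to which $x_j$ belongs. The function (\ref{D}) is proportional to $\prod_j\sin(\pi t_jx_j)/(\pi t_jx_j)$. So (\ref{wt}) and (\ref{pd}) give a positive, positive definite measure $\nu$ with
\begin{equation}\label{cube}
\nu*\one_C=1\ \text{a.e.},\qquad \nu(\{0\})=1,
\end{equation}
and
\begin{equation}\label{zeros}
x\in\supp\nu,\ x\ne0\quad\Longrightarrow\quad t_jx_j\in\Z\setminus\{0\}\ \text{for some }j .
\end{equation}

Apply $\partial_1\cdots\partial_d$ to $\nu*\one_C=1$. The result is a vanishing signed sum of $2^d$ translates of $\nu$. Its mass at the point $(\frac12,\dots,\frac12)$ gives
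\begin{equation}\label{corner}
\sum_{x\in\{0,1\}^d}(-1)^{x_1+\dots+x_d}\,\nu(\{x\})=0 .
\end{equation}
The origin contributes $1$, so some other $x\in\{0,1\}^d$ carries mass. By (\ref{zeros}), {\it at least one $\theta_i$ is an integer.}

Next we show that every $t_j$ is rational. Suppose that $t_1$ is not. Write $x=(x_1,x')$, choose $\delta>0$ smaller than $\frac12$ and than all the $1/t_j$, and consider the tube
\[
Y=\R\times(-\delta,\delta)^{d-1}.
\]
We estimate $\nu(Y)$ from above and from below.

Define a measure $m$ on $\R$ by
\[
m(B)=\int\one_B(x_1)\prod_{j\ge2}(1-|x_j|)_+\,d\nu(x).
\]
Integrating $\nu*\one_C=1$ over $x'\in I^{d-1}$ gives $m*\one_I=1$ a.e. Differentiating, $m$ has period one, and it has mass one per period. (This is the analogue for measures of the column structure of cube tilings found by Keller \cite{ke}.) By (\ref{zeros}) and the choice of $\delta$, every point of $Y\cap\supp\nu$ has $x_1\in t_1^{-1}\Z$. Since $t_1$ is irrational, the points of $t_1^{-1}\Z$ are distinct modulo one. Therefore
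\begin{equation}\label{upper}
\nu(Y)\le2^{d-1}\,m(t_1^{-1}\Z)\le2^{d-1}.
\end{equation}

On the other hand, by the Bochner--Schwartz theorem the Fourier transform $\hat\nu$ is a positive tempered measure. From (\ref{cube}) we have $\hat{\one}_C\,\hat\nu=\delta_0$, so $\hat\nu(\{0\})=1$. Take a nonzero even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\hat\chi\ge0$, and put $\eta_L(x)=\chi(x_1/L)\prod_{j\ge2}\chi(x_j/\delta)$. Then for every $L>0$,
\[
\nu(Y)\ge\int\eta_L\,d\nu=\int\hat\eta_L\,d\hat\nu\ge\hat\eta_L(0)=L\,\delta^{d-1}\Big(\int\chi\Big)^d .
\]
For large $L$ this contradicts (\ref{upper}). Hence {\it all $\theta_i$ are rational.}

The last conclusion extends to every finite rank $r$. Indeed, a rectangle of area $r$ has a scalar quantization. By the product rule, so does its product with a box that has a quantization of rank $r$, and the argument above applies to this larger box.

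We now decide when a box is a cell of an integral lattice. The answer is that this happens exactly when, in some ordering,
\begin{equation}\label{torus}
\theta_1,\quad\theta_1\theta_2,\quad\dots,\quad\theta_1\cdots\theta_n\quad\text{are all integers.}
\end{equation}
We continue to use the coordinates of (\ref{form}).

Assume (\ref{torus}). There is an integer $n\times n$ matrix $G$ with these numbers as its leading principal minors. To construct it, put ones on the subdiagonal and zeros elsewhere outside the first row. The $k$th leading minor is then $\pm G_{1k}$, which we may prescribe. Gaussian elimination gives $G=L_-\,\mathrm{diag}(\theta_i)\,L_+$, with $L_-$ lower and $L_+$ upper unitriangular. The lattice of points with $q\in L_+\Z^n$ and $p\in L_-^{T}\Z^n$ has $C$ as a cell. It is integral by (\ref{form}).

Conversely, let $C$ be a cell of an integral lattice $\Lambda$. We use Haj\'os's theorem \cite{ha}: for any lattice tiling by unit cubes, the coordinates can be ordered so that the lattice has a basis
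\[
\lambda_k\in e_k+V_{k-1},\qquad V_k=\mathrm{span}(e_1,\dots,e_k).
\]
In particular $\Lambda\cap V_k$ has covolume one in $V_k$, and the last nonzero coordinate of any vector of $\Lambda$ is an integer. Let $J_k$ be the set of rectangles having both coordinates among the first $k$. The kernel $R$ of $\sigma$ on $V_k$ is spanned by the remaining coordinate vectors of $V_k$.

Since $\sigma$ is integral on $\Lambda$, the subspace $R$ is spanned by lattice vectors, and hence so is each $R\cap V_l$. Thus $\Lambda\cap R$ has a triangular basis with integer diagonal entries, and its covolume in $R$ is a positive integer $s$. (If $R=0$ take $s=1$.) The image of $\Lambda\cap V_k$ in $V_k/R$ is then an integral lattice of covolume $1/s$. The Pfaffian of $\sigma$ in a basis of this lattice is $\pm s^{-1}\prod_{i\in J_k}\theta_i$, and it is an integer. So $\prod_{i\in J_k}\theta_i\in\Z$. As $k$ increases, $J_k$ gains at most one element at each step, which proves (\ref{torus}).

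For $n\le2$, a scalar quantization forces both the total volume and one of the areas to be integers. This is exactly (\ref{torus}).

For $n=3$ consider
\begin{equation}\label{six}
(\theta_1,\theta_2,\theta_3)=\big(5,\tfrac32,\tfrac23\big).
\end{equation}
By (\ref{chain}), the product of the last two rectangles has a quantization of rank $2$, using the order $\frac32,\frac23$. It also has one of rank $3$, using the order $\frac23,\frac32$. Their direct sum has rank $5$. The first rectangle has a scalar quantization with $N=5$, so the product rule gives a scalar quantization of the whole box.

However, (\ref{torus}) fails in every ordering. When the first of the two fractions enters, the partial product is one of $\frac32,\frac{15}2,\frac23,\frac{10}3$. Appending rectangles of area one changes neither conclusion. We collect these results.

\medskip\noindent{\bf Theorem 3.} {\it Consider a box in $\R^{2n}$ with areas $\theta_1,\dots,\theta_n$.
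\begin{itemize}
\item[(a)] It has a quantization of finite rank if and only if all $\theta_i$ are rational. In that case a sufficiently large integer $r$ is a rank if and only if $r\theta_1\cdots\theta_n\in\Z$.
\item[(b)] If it has a scalar quantization, then some $\theta_i$ is an integer.
\item[(c)] It is a cell of an integral lattice if and only if (\ref{torus}) holds in some ordering.
\item[(d)] For $n\le2$ it has a scalar quantization if and only if it is a cell of an integral lattice. For every $n\ge3$, the box with areas $5,\frac32,\frac23,1,\dots,1$ has a scalar quantization and is not a cell of any integral lattice.
\end{itemize}}
\medskip

Table~\ref{tab} lists four boxes of integer volume, each behaving differently.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Areas & Volume & Cell of an integral lattice & Finite ranks\\
\hline
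$2,\ \frac12$ & $1$ & yes & all $r\ge1$\\
\hline
$\frac32,\ \frac23$ & $1$ & no & exactly $r\ge2$\\
\hline
$\sqrt2,\ 1/\sqrt2$ & $1$ & no & none\\
\hline
$5,\ \frac32,\ \frac23$ & $5$ & no & all $r\ge1$\\
\hline
\end{tabular}
\caption{Quantizations of some boxes, in units with $h=1$.\label{tab}}
\end{table}

\section{Discussion}\label{disc}

We have derived the integrality of phase space volume, and the count of one state per Planck volume, from the Weyl relations alone. Periodicity and a line bundle, which are the inputs of the monopole argument in \cite{sh}, are not required. The two sets of Heisenberg operators remain essential. Shadow translations give the kernel of a smeared physical operator, and (\ref{M}) converts them into physical translations, which are unitary for every quantization.

For convex regions in the plane, and for boxes in four dimensions, a scalar quantization exists only if a periodic one does. The box (\ref{six}) shows that this is not a general principle. It splits the multiplicity space of one rectangle as $\C^2\oplus\C^3$ and uses different boundary conditions on the two summands. The direct analogue of the theorem of Lev and Matolcsi, with integral lattices in place of lattices, is therefore false for the Weyl relations in every dimension $2n\ge6$.

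Some questions are left open. We have not decided whether every convex region in $\R^4$ with a scalar quantization is a cell of an integral lattice. Nor have we found all the small ranks of a general rational box. Our arguments use the translations of flat phase space, and we make no claim about curved symplectic manifolds.

\end{document}
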